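\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\PSP}{\textsf{PSPACE}}
\newcommand{\TS}{\textsc{TS-DSR}}
\newcommand{\TJ}{\textsc{TJ-DSR}}
\newcommand{\Swap}{\textsc{Swap-Rew}}
\newcommand{\eps}{\varepsilon}

\title{Dominating set reconfiguration is PSPACE-complete at pathwidth three}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dominating set reconfiguration at pathwidth three}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices dominates a graph if every other vertex has a neighbor in it. In \textsc{Dominating Set Reconfiguration}, tokens occupy such a set and must be brought to a second one, moving one at a time and dominating the graph throughout. Tokens either slide along edges (\TS) or jump to arbitrary vertices (\TJ).

Bousquet, Deschamps, Mary, Mouawad and Pierron proved that \TS{} is \PSP-complete on graphs of treewidth at most $12$ and pathwidth at most $18$. We lower both bounds to $3$. Our result holds for sliding and for jumping, on planar bipartite graphs of maximum degree $6$, and for minimum dominating sets. Both problems are polynomial at pathwidth $1$, so only pathwidth $2$ remains open.

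The proof simulates string rewriting on two parallel paths. It assigns a word to every minimum dominating set and shows that no move of a token changes the equivalence class of this word.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}, one is given two solutions of a problem and asks whether small modifications can turn the first into the second without leaving the set of solutions. We refer to~\cite{survey} for a survey.

A \emph{dominating set} of a graph $G$ is a set $D$ of vertices with $N[D]=V(G)$. We think of the vertices of $D$ as \emph{occupied} by tokens. A \emph{jump} moves one token to another vertex, and a \emph{slide} is a jump along an edge. Given two dominating sets $D_s,D_t$ of equal size, \TS{} (resp.\ \TJ) asks whether slides (resp.\ jumps) can transform $D_s$ into $D_t$ through dominating sets. We only use minimum dominating sets, so it does not matter whether two tokens may share a vertex.

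We first state our result and its context. Section~\ref{sec:overview} introduces the problem we reduce from, and Section~\ref{sec:roadmap} gives the construction. The proofs are completed in the appendices.

\subparagraph*{Sliding and jumping on graphs of small width.}
Both problems are polynomial on forests~\cite{BDO,HIM}. Building on Wrochna's method~\cite{Wrochna}, they were shown to be \PSP-complete on graphs of bounded bandwidth, hence of bounded pathwidth, with no explicit bound~\cite{BDO,HIM}. Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite{tape} obtained the first explicit constants: \TS{} is \PSP-complete for treewidth at most $12$ and pathwidth at most $18$. They expected that these could be improved, and they left explicit constants for \TJ{} open. We prove the following.

\begin{theorem}\label{thm:main}
\TS{} and \TJ{} are \PSP-complete on planar bipartite graphs of pathwidth at most $3$ and maximum degree at most $6$, even when $D_s$ and $D_t$ are minimum dominating sets.
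\end{theorem}

Graphs of pathwidth $1$ are forests. Unless $\textsf{P}=\PSP$, the least pathwidth at which either problem is \PSP-complete is therefore $2$ or $3$. We do not decide between these two values, and we do not settle the outerplanar case raised in~\cite{BJ,tape}. Our instances have linearly many tokens, so Theorem~\ref{thm:main} does not affect the parameterized results of~\cite{tape}.

\subparagraph*{Related work.}
For independent sets, Abbas, Hamieh, Mouawad and Slim~\cite{AHMS} proved \textsf{NP}-hardness at treewidth $4$ under both rules. Sliding independent sets is \PSP-complete at treewidth $2$~\cite{small,MS}, and Mouawad and Siebertz~\cite{MS} proved this for outerplanar graphs of pathwidth at most $5$. Their construction depends on where the spare room for tokens lies. It does not transfer directly to domination, where a spare token can slide anywhere in its component.

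Three ingredients of our proof have precedents. String rewriting as a source of hardness at bounded width is due to Wrochna~\cite{Wrochna}. Free space plays the role of a moving agent in~\cite{MS}. Reduced walks serve as invariants in the reconfiguration of graph homomorphisms~\cite{homotopy}.

\section{Technical overview of our results}\label{sec:overview}

\subsection{Swap rewriting}

We use words over $\{\alpha,\beta\}$ and write $\eps$ for the empty word. A \emph{swap rule} has the form $\lambda\beta\alpha\mu\leftrightarrow\lambda\alpha\beta\mu$, where $\lambda$ and $\mu$ are words. Applying it replaces a factor equal to one side by the other side. Given a set of rules, we write $w\equiv w'$ if a sequence of applications turns $w$ into $w'$. This equivalence is compatible with concatenation.

\medskip\noindent
\textsc{Swap Rewriting} (\Swap)\\
\textbf{Input:} A finite set of swap rules and two words $w_s,w_t$ of the same length $n$.\\
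\textbf{Output:} Yes if and only if $w_s\equiv w_t$.

\begin{theorem}\label{thm:swap}
\Swap{} is \PSP-hard.
\end{theorem}

\subsection{Consequences for \TS{} and \TJ}

\begin{theorem}\label{thm:red}
From an instance of \Swap{} one can compute in polynomial time a planar bipartite graph of pathwidth at most $3$ and maximum degree at most $6$, and two minimum dominating sets $D_s,D_t$, such that:
\begin{enumerate}
\item if $D_s$ can be transformed into $D_t$ by jumps, then $w_s\equiv w_t$;
\item if $w_s\equiv w_t$, then $D_s$ can be transformed into $D_t$ by slides.
\end{enumerate}
\end{theorem}

Every slide is a jump, and both problems lie in \PSP{} by Savitch's theorem. Hence Theorems~\ref{thm:swap} and~\ref{thm:red} imply Theorem~\ref{thm:main}.

Here is the idea behind Theorem~\ref{thm:red}. Consecutive tokens dominating a path are at distance at most $3$, and any shortfall can travel along the path. We take two paths and call two units of shortfall an \emph{agent}. An agent has one of nine types, determined by the positions modulo $3$ of the tokens on its two sides. Two types stand for the letters $\alpha$ and $\beta$, and four stand for the empty word. The last three act as registers, whose meaning is a word that depends on the location of the agent. A register can travel right while absorbing one side of a rule, and then travel back while emitting the other side. All of this needs only two kinds of gadgets, called walls and filters.

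\section{Hardness results roadmap}\label{sec:roadmap}

\subsection{Ladders}

Take two disjoint paths, called \emph{rails} $1$ and $2$. The vertices of each rail are indexed from left to right by consecutive integers, called \emph{columns}. A vertex in column $t$ has \emph{color} $-t\bmod 3$. A \emph{label} is a pair of colors, one for each rail. For $i,j\in\mathbb Z_3$, put
\[a_i=(i,-i),\qquad c_j=(j+1,1-j).\]
To \emph{pin} a vertex is to attach two leaves to it. A \emph{link} between two vertices is a new vertex adjacent to exactly these two. We pin the four ends of the rails. The left ends have label $a_1$ and the right ends have label $c_0$.

\subparagraph*{Walls.}
Let $j\in\mathbb Z_3$ and $\omega=(\omega_1,\omega_2)\in\{(1,0),(0,1),(2,1),(1,2)\}$. Choose a vertex $r_p$ on each rail $p$ so that $(r_1,r_2)$ has label $c_j$. On rail $p$, let
\[Y_p=\{r_p,r_p+2,\dots,r_p+2\omega_p\}\ \text{ if }\omega_p\ge1,\qquad Y_p=\{r_p,r_p+6\}\ \text{ if }\omega_p=0.\]
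Add a vertex $y$, the \emph{switch}, adjacent to a new pinned vertex. Add one link between $y$ and each vertex of $Y=Y_1\cup Y_2$.

The first vertices of $Y_1,Y_2$ have label $c_j$. Their last vertices have label $c_j+\omega$, which is $a_{j-1}$, $a_{j+1}$, $c_{j-1}$ or $c_{j+1}$ in the four respective cases. We call the wall $V(j,i)$ if this label is $a_i$, and $W(j,j')$ if it is $c_{j'}$.

\subparagraph*{Filters.}
The filter $F_j$ consists of a new path $y'x'Kx''y''$ attached to four rail vertices $z_1,\dots,z_4$, which lie in increasing columns. There are two links between $y'$ and $z_1$, two links between $y''$ and $z_4$, and the edges $Kz_2$ and $Kz_3$. The table gives the rail and the color of each $z_m$.
\[
\begin{array}{c|cccc}
 & z_1 & z_2 & z_3 & z_4\\\hline
F_0 & \text{rail 1, color 2} & \text{rail 1, color 1} & \text{rail 1, color 0} & \text{rail 1, color 2}\\
F_1 & \text{rail 2, color 2} & \text{rail 1, color 2} & \text{rail 1, color 0} & \text{rail 2, color 1}\\
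F_2 & \text{rail 1, color 2} & \text{rail 2, color 2} & \text{rail 2, color 0} & \text{rail 1, color 1}
\end{array}
\]

Walls and filters are called \emph{sites}. The \emph{ladder} of a sequence of sites places them along the rails in this order, each within a bounded interval of columns. We leave $20$ columns between consecutive sites and at both ends, and call these stretches \emph{corridors}. The vertices $z_m$ of a filter are at least $20$ columns apart. We put $r_1,r_2,z_1,z_4$ in even columns and $z_2,z_3$ in odd columns.

\begin{lemma}\label{lem:width}
Every ladder is planar and bipartite, has maximum degree at most $6$, and has pathwidth at most $3$.
\end{lemma}

\begin{proof}
Apart from leaves and links, a site adds a path whose attachments to each rail come in left-to-right order. Drawing this path between the rails gives a planar drawing. The parities of the columns make the graph bipartite. The largest degree is that of the switch of a $W$-wall, namely $6$.

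For the pathwidth, sweep from left to right while holding one vertex of each rail and one vertex of the path of the current site. The fourth place in the bag is used either to advance one of these three vertices along its path, or to introduce a leaf or a link whose neighbors are being held.
\end{proof}

\subsection{Minimum dominating sets of ladders}

A dominating set is \emph{clean} if it contains all pinned vertices, no leaf and no link.

\begin{lemma}\label{lem:clean}
There is a map from minimum dominating sets to clean minimum dominating sets that fixes the clean ones. If two sets differ by a jump, then their images are equal or differ by a jump.
\end{lemma}

Let $D$ be clean. A wall is \emph{off} if its switch is occupied and \emph{on} otherwise. If it is on, then $Y\subseteq D$ because its links are dominated. Deleting the interiors of the walls that are on cuts the pair of rails into \emph{regions}. A region starts at the left ends or at the last vertices of such a wall, and it stops at the first vertices of the next one or at the right ends. Its right label is thus some $c_j$. If its left label is $a_i$, the region is \emph{active} and has \emph{type} $(i,j)$. Otherwise it follows a $W$-wall and is \emph{idle}.

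Let $t<t'$ be occupied vertices of one rail, neither lying strictly between $z_2$ and $z_3$ of a filter attached there. Let $m$ count the tokens strictly between $t$ and $t'$ on this rail, together with the occupied vertices $K$ whose neighbors $z_2,z_3$ both lie in $[t,t']$ on this rail. The \emph{slack} of $[t,t']$ is $3(m+1)-(t'-t)$. It has the following properties.
\begin{itemize}
\item It is additive over consecutive intervals.
\item Modulo $3$, it equals the color of $t'$ minus the color of $t$.
\item It is nonnegative. It is zero only if exactly every third vertex is occupied and no $K$ is counted.
\end{itemize}
For the last item, note that $t$ and $t'$ each dominate at most one of the $t'-t-1$ vertices between them, another rail token dominates at most three, and $K$ at most two. The slack of a region is the sum of its slacks on the two rails.

\begin{lemma}\label{lem:tight}
A clean dominating set is minimum if and only if:
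\begin{enumerate}
\item each filter has exactly one token on $\{y',x'\}$ and exactly one on $\{x'',y''\}$;
\item each wall that is on has slack $\omega_p$ between the ends of $Y_p$, for $p=1,2$;
\item active regions have slack $2$ and idle regions have slack $0$.
\end{enumerate}
\end{lemma}

\subsection{The word of a dominating set}

A \emph{valuation} assigns three words $e_0,e_1,e_2$ to each corridor, such that $e_j$ is the same in two consecutive corridors unless $F_j$ separates them. In particular the $e_j$ are well defined at each wall. We put
\[
(g_{ij})_{i,j\in\{0,1,2\}}=\begin{pmatrix}e_0&e_1&e_2\\ \eps&\alpha&\eps\\ \eps&\eps&\beta\end{pmatrix}.
\]
The valuation is \emph{consistent} if:
\begin{description}
\item[(C1)] at every wall $V(j,i)$ we have $g_{ij}=\eps$;
\item[(C2)] every wall $W(j,j')$ carries a word $u$ such that $g_{ij}\,u\equiv g_{ij'}$ at this wall, for both $i\ne j$.
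\end{description}

Let $D$ be a clean minimum dominating set. A region of type $(i,j)$ with $i\neq0$ has \emph{value} $g_{ij}$. In a region of type $(0,j)$, call a filter $F_j$ \emph{passed} if its vertex $z_3$ is occupied. The value of this region is $e_j$, read in the corridor following its last passed filter, or in its first corridor if none is passed. Idle regions have value $\eps$. The \emph{word} of $D$ is the concatenation, from left to right, of the values of the regions and the words $u$ of the $W$-walls that are on.

\begin{lemma}\label{lem:inv}
Under a consistent valuation, two clean minimum dominating sets that differ by a jump have equivalent words.
\end{lemma}

\subsection{Moving agents}

A \emph{configuration} specifies which walls are on, subject to each idle region having equal left and right labels. It also specifies one corridor in each active region. We say that an \emph{agent}, of the same type as the region, stands in that corridor.

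A clean minimum dominating set \emph{represents} the configuration if it has these walls on, no vertex $K$ is occupied, and the slack of each active region lies in the corridor of its agent. Thus the tokens of a region of type $(i,j)$ have label $a_i$ to the left of the agent and label $c_j$ to its right.

\begin{lemma}\label{lem:moves}
Every configuration has a representative. Two representatives are connected by slides if their configurations are equal, or differ by one of the following moves or its inverse.
\begin{description}
\item[(M0)] An agent of type $(i,j)$ crosses a wall that is off, or crosses a filter. The only exception is that an agent of type $(0,j)$ may not cross $F_j$.
\item[(M1)] A wall $V(j,i)$ lying left of the agent in a region of type $(i,j')$ is switched on. A new agent of type $(i,j)$ appears just left of the wall.
\item[(M2)] A wall $V(j,i)$ lying right of the agent in a region of type $(i',j)$ is switched on. A new agent of type $(i,j)$ appears just right of the wall.
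\item[(M3)] An agent of type $(i,j')$ stands just left of a wall $W(j,j')$ that is off, where $i\ne j$. The wall is switched on and the type of the agent becomes $(i,j)$.
\end{description}
\end{lemma}

\subsection{The ladder of a rewriting system}\label{sec:encoding}

A \emph{store} consists of $4n+6$ copies of the sequence $V(0,1)\,V(0,2)\,V(2,1)\,V(1,2)$.

For $j\in\{1,2\}$ and $j'\neq j$, the \emph{coupler} $C(j,j')$ is the sequence $V(j,3-j)\,W(j,j')$. Its $W$-wall carries the word $u=g_{3-j,j'}$. This word is $\beta$ for $C(1,2)$, $\alpha$ for $C(2,1)$, and $\eps$ for $C(1,0)$ and $C(2,0)$. Define
\[
A=C(2,0)\,F_0\;C(1,0)\,F_1\;C(2,1)\,F_2,\qquad
B=C(1,2)\,F_1\;C(1,0)\,F_0\;C(2,0)\,F_2.
\]
For a word $w$, let $d(w)$ be obtained by replacing each $\alpha$ by $AA$ and each $\beta$ by $BB$. The \emph{block} of the rule $\lambda\beta\alpha\mu\leftrightarrow\lambda\alpha\beta\mu$ is
\[
F_0F_1F_2\quad V(1,0)\quad C(1,0)\quad d(\lambda)\;BA\;AB\;d(\mu)\quad C(1,0).
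\]
The graph of Theorem~\ref{thm:red} is the ladder formed by a left store, the blocks of all the rules, and a right store. Appendix~\ref{app:red} defines $D_s$ and $D_t$, gives a consistent valuation, and shows that each block implements its rule.

\appendix

\section{Hardness of swap rewriting (Proof of Theorem~\ref{thm:swap})}

For a digraph $H$, an \emph{$H$-word} is a sequence of vertices in which every consecutive pair is an arc. Wrochna~\cite{Wrochna} proved that the following problem is \PSP-complete for some fixed $H$: given two $H$-words of the same length $\ell$, can one be turned into the other by changing one symbol at a time, through $H$-words?

Call a sequence $(S_1,\dots,S_\ell)$ of nonempty subsets of $V(H)$ \emph{valid} if every pair in $S_i\times S_{i+1}$ is an arc, for all $i<\ell$. A step adds one element to one set, or removes one, and must preserve validity. View $H$-words as sequences of singletons. A change of symbol is then an addition followed by a removal. Conversely, fix an order on $V(H)$. Taking the least element of each set turns a sequence of steps into a sequence of changes of symbol. So the two reachability questions are equivalent.

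Encode a set $S$ by the word $[S]$ that lists, for each vertex of $H$ in order, $\beta\alpha$ if the vertex is in $S$ and $\alpha\beta$ otherwise. With $\#_i=\alpha\beta^{i+3}\alpha$, encode a sequence by $\#_0[S_1]\#_1\cdots[S_\ell]\#_\ell$. Introduce the rule
\[
[S_{i-1}]\#_{i-1}[S_i]\#_i[S_{i+1}]\ \leftrightarrow\ [S_{i-1}]\#_{i-1}[S'_i]\#_i[S_{i+1}]
\]
whenever $S_i$ and $S_i'$ differ in one element and both triples of sets are valid. The terms $[S_0]$ and $[S_{\ell+1}]$ are omitted. These are swap rules, and there are $O(\ell)$ of them.

No word $[S]$ contains $\beta^3$, so $\#_i$ occurs exactly once in the encoding of a sequence. A rule therefore applies only at its intended place, and the applications of rules are exactly the steps.\qed

\section{Dominating sets of ladders (Proofs of Section~\ref{sec:roadmap})}

\subsection{Cleaning and counting (Proofs of Lemmas~\ref{lem:clean} and~\ref{lem:tight})}

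\begin{proof}[Proof of Lemma~\ref{lem:clean}]
A minimum dominating set $D$ contains every pinned vertex and no leaf. We remove the tokens from the links by treating disjoint groups of vertices separately.

A link of a wall forms a group with its rail neighbor $r$. We move a token on the link to $r$. This preserves domination, since the switch has a pinned neighbor. By minimality, $r$ was not occupied.

In a filter, $y'$, $z_1$ and their two links form a group, and likewise for $y''$ and $z_4$. Such a group contains a token. If it contains only one, this token is not on a link, because both links are dominated. If it contains more, we replace them by $\{y',z_1\}$ (resp.\ $\{y'',z_4\}$). This preserves domination, so by minimality there were exactly two.

Within each group the map preserves the number of tokens and respects inclusion. It is also constant on the sets with two tokens in the group. The claim about jumps follows.
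\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $D$ be clean, with $n_V$ $V$-walls and $n_W$ $W$-walls on. Since $y'$ and $y''$ are dominated, each of the pairs in condition~1 contains a token. Let $h$ be the number of further tokens on these pairs. Let $\sigma$ be the total slack of the two rails. Each token on a rail or on a vertex $K$ contributes $3$ to $\sigma$, and each wall that is on has lost the token of its switch. Hence
\[3|D|=\kappa+\sigma-3(n_V+n_W)+3h,\]
where $\kappa$ depends only on the ladder.

Slacks are nonnegative, and their residues modulo $3$ are given by the colors. So a wall that is on has slack at least $\omega_p$ on rail $p$. The two colors of $a_i$ sum to $0$ and those of $c_j$ sum to $2$, so each of the $n_V+1$ active regions has slack at least $2$. Therefore
\[\sigma\ge 2(n_V+1)+n_V+3n_W=2+3(n_V+n_W).\]
Thus $3|D|\ge\kappa+2$, with equality exactly under conditions 1--3.

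By Lemma~\ref{lem:clean}, it remains to show that equality is attained. Take any configuration, for example one with all walls off, and place tokens as follows.
\begin{itemize}
\item Occupy the pinned vertices and the switches of the walls that are off.
\item For each wall that is on, occupy $Y$, and also $r_p+3$ if $\omega_p=0$.
\item In each region, occupy every third vertex of each rail. In an active region, change from the left label to the right label in the corridor of the agent, using at most one shorter step on each rail.
\item In each filter, occupy $x'$ if $z_1$ is occupied and $y'$ otherwise. Occupy $x''$ if $z_4$ is occupied and $y''$ otherwise.
\end{itemize}
The table of filters shows that each label $a_i$ or $c_j$ occupies some $z_m$ of every filter, so $K$ is dominated. We obtain a clean dominating set satisfying conditions 1--3.
\end{proof}

The last construction also shows that every configuration has a representative.

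\subsection{Invariance of the word (Proof of Lemma~\ref{lem:inv})}

Let $D,D'$ be clean minimum dominating sets that differ by a jump.

\subparagraph*{Case 1: the same walls are on.}
The regions and their types agree. By symmetry, it suffices to show that a filter $F_j$ that is passed in $D$, in a region of type $(0,j)$, is still passed in $D'$.

The slacks of this region on rails $1$ and $2$ are $(1,1)$, $(2,0)$ or $(0,2)$ for $j=0,1,2$ respectively. The left label is $(0,0)$. So if some $z_m$ is occupied, the slack to its left in the region is congruent to its color and is at most the slack of the region on that rail.

By the table, this rules out $z_1$ and $z_4$. Their links then force $y',y''\in D$, and Lemma~\ref{lem:tight} gives $x',x''\notin D$. Next, $z_3$ is occupied and has color $0$, so there is no slack to its left on its rail. Hence $z_2,K\notin D$, and the preceding token on this rail is at $z_3-3$.

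It follows that $z_3$ is the only vertex of $D$ dominating $K$, and the only one dominating $z_3-1$. No other vertex of the graph dominates both. Thus $z_3\in D'$.

\subparagraph*{Case 2: some wall is off in $D$ and on in $D'$.}
Up to exchanging $D$ and $D'$, this is the only other case. We have $Y\subseteq D'$. We also have $Y\not\subseteq D$, since otherwise the token on the switch $y$ would be redundant. So the token jumps from $y$ to some $r\in Y_p$.

The rail is dominated without $r$. Hence, in $D'$, the distances from $r$ to the neighboring tokens on its rail sum to at most $3$. At least one of these two gaps lies inside the wall. By Lemma~\ref{lem:tight}, it has length $2$ if $\omega_p\ge1$ and length $3$ if $\omega_p=0$. Consequently $\omega_p\ge 1$, the vertex $r$ is an end of $Y_p$, and its other gap has length $1$. This last gap contains all the slack of the adjacent region, which must be active.

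Let $\rho_1$ and $\rho_2$ be the regions of $D'$ left and right of the wall. They merge into one region $\rho$ of $D$. Nothing changes outside the wall. We use two facts:
\begin{itemize}
\item where the tokens have label $a_0$, the vertex $z_3$ of every filter is occupied;
\item where the tokens have label $c_j$, the vertex $z_3$ of $F_j$ is not occupied.
\end{itemize}
Below, all the $g_{ij}$ are read at the wall, and $c_j$ is the left label of the wall.

\emph{Suppose that $r=r_p$.} Then $\rho_1$ has type $(i,j)$, where $i=j-1$ if $p=1$ and $i=j+1$ if $p=2$. Its tokens have label $a_i$ up to the wall, so its value is $g_{ij}$.
\begin{itemize}
\item If the wall is a $V$-wall, it is $V(j,i)$, and $g_{ij}=\eps$ by (C1). The regions $\rho$ and $\rho_2$ have the same type, and by the first fact they have the same value.
\item If the wall is $W(j,j')$, then $\rho_2$ is idle and its tokens have label $c_{j'}$. So $\rho$ has type $(i,j')$, and by the two facts its value is $g_{ij'}$. This is equivalent to $g_{ij}u$ by (C2).
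\end{itemize}

\emph{Suppose that $r$ is the last vertex of $Y_p$.} Then $\rho_2$ is active, so the wall is some $V(j,i)$. The region $\rho_2$ has type $(i,j)$, and its tokens have label $c_j$ after the first gap. By the second fact its value is $g_{ij}=\eps$. The regions $\rho$ and $\rho_1$ have the same left and right labels, and by the second fact they have the same value.

In every case the words of $D$ and $D'$ are equivalent.\qed

\subsection{Realizing the moves (Proof of Lemma~\ref{lem:moves})}

A gap of length $3-s$ between consecutive tokens of a region carries $s$ \emph{units} of slack. If a gap carries a unit, sliding one of its tokens away from the other passes the unit to the neighboring gap. The rail stays dominated. No two tokens collide, since a region has only two units. The links of a wall that is off are dominated by its switch. So the units move freely inside their region, provided the filters remain dominated.

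While the rail tokens stay put, any two admissible placements of the two tokens of a filter are connected by slides: move to $x'$ or $x''$ each token that is allowed there. It follows that all representatives of one configuration are connected. It also follows that we can keep a filter dominated during any sequence of rail slides in which some fixed $z_m$ stays occupied. We use $\{x',y''\}$ if $m=1$, $\{y',x''\}$ if $m=4$, and $\{y',y''\}$ otherwise.

\subparagraph*{Move (M0).}
Only filters need an argument. By reversibility, let the agent cross from right to left, so that the label at the filter changes from $a_i$ to $c_j$. We treat one rail at a time. The units of that rail travel together and regroup between consecutive vertices $z_m$. They can change the color of the tokens on their rail from $\chi$ to $\chi'$ in either of two situations:
\begin{description}
\item[(a)] some $z_m$ on the other rail is occupied;
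\item[(b)] there are $l<m$ such that $z_l$ and $z_m$ lie on this rail and have colors $\chi$ and $\chi'$.
\end{description}
In (b), $z_l$ stays occupied until the units have passed $z_m$, and $z_m$ is occupied from then on.

In $F_0$, all three colors occur on rail $1$, so (a) always applies to rail $2$. Their order $2,1,0,2$ lets (b) handle every change on rail $1$ except from $0$ to $1$. Only the type $(0,0)$ needs that change.

In $F_1$, (a) applies to rail $1$ unless rail $2$ has color $0$, and to rail $2$ unless rail $1$ has color $1$. There are three kinds of types.
\begin{itemize}
\item The type $(i,i+1)$ changes only rail $1$, and (a) applies for $i\ne0$.
\item The type $(i,i-1)$ changes only rail $2$, and (a) applies for $i\ne1$. For $i=1$ the color goes from $2$ to $1$, and (b) applies with $z_1$ and $z_4$.
\item The types $(i,i)$ use (a) twice, along the sequences of labels
\[(0,0)\to(0,1)\to(1,1),\qquad(1,2)\to(2,2)\to(2,0),\qquad(2,1)\to(0,1)\to(0,2).\]
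\end{itemize}
Exchanging the rails exchanges $F_1$ with $F_2$ and negates both entries of a type. This settles $F_2$.

\subparagraph*{Moves (M1)--(M3).}
In each case we arrange that all of $Y$ is occupied except for one vertex $r$. The token of the switch then slides through the corresponding link to $r$. This creates a gap of length $1$ next to the wall, and we move its two units into the adjacent corridor.

For (M1) and (M2), let $p$ be the rail with $\omega_p=1$. In (M1), the tokens at the wall have label $a_i=c_j+\omega$, and we take $r=r_p$. In (M2), they have label $c_j$, and we take $r=r_p+2$.

In (M3), since $i\neq j$, the label $a_i$ is obtained from $c_j$ by adding $1$ to one coordinate $p$. The agent therefore has $\omega_p-1$ units on rail $p$ and $\omega_q$ units on the other rail $q$. We place one unit in each gap between consecutive vertices of $Y_p\setminus\{r_p\}$ and of $Y_q$, and take $r=r_p$.\qed

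\section{Correctness of the reduction (Proof of Theorem~\ref{thm:red})}\label{app:red}

The ladder of Section~\ref{sec:encoding} has polynomial size, and Lemma~\ref{lem:width} gives its structural properties.

Let $\Gamma$ be the digraph on $\{a_1,a_2,c_0,c_1,c_2\}$ with the following arcs. Each arc $a_i\to c_j$ is present and reads $g_{ij}$. Each of the four kinds of walls $V(j,i)$ in a store gives an arc $c_j\to a_i$ that reads $\eps$. The arcs that read $\eps$ are then exactly the two orientations of the edges of the path
\[c_2,\ a_1,\ c_0,\ a_2,\ c_1.\]

Suppose that all walls outside the stores are off. Then the regions and the walls that are on describe a walk from $a_1$ to $c_0$ in $\Gamma$, and the word of any representative is the word read along this walk. Between any two vertices of $\Gamma$, a word of length at most $n$ is read by a walk with at most $2n+2$ arcs of the form $c_j\to a_i$. Such a walk fits in one store, with room to spare. Choose configurations of this kind that read $w_s$ and $w_t$, and let $D_s$ and $D_t$ represent them.

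\subsection{From jumps to rewriting}

Consider the block of a rule $\lambda\beta\alpha\mu\leftrightarrow\lambda\alpha\beta\mu$. We let two \emph{cursors} run through it from left to right. Each cursor has a position in $\mathbb Z_3$ and holds a word. They start at $V(1,0)$, in positions $1$ and $0$, holding $\eps$.

At each coupler $C(j,j')$ inside a copy of $A$ or $B$, exactly one of the positions $j,j'$ has a cursor. That cursor moves to the other position and appends the word $u$ of the coupler. Inspecting $A$ and $B$ shows the following.
\begin{itemize}
\item A move from $j'$ to $j$ occurs only when $u=\eps$.
\item The filter following a move is $F_m$, where $m$ is the position just vacated.
\item Each of $A$ and $B$ exchanges the two cursors between positions $1$ and $0$.
\end{itemize}
Let $(v,v')$ be the words held in positions $1$ and $0$. Then $A$ maps $(v,v')$ to $(v'\alpha,v)$, and $B$ maps it to $(v',v\beta)$. Reading sequences from left to right, the images of $(v,v')$ are
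\[
AA:(v\alpha,v'\alpha),\qquad BB:(v\beta,v'\beta),\qquad BA:(v\beta\alpha,v'),\qquad AB:(v,v'\alpha\beta).
\]
So the cursors reach the last coupler in their initial positions $1$ and $0$, holding $\lambda\beta\alpha\mu$ and $\lambda\alpha\beta\mu$ respectively.

The filters $F_j$ cut the ladder into stretches, and each stretch contains at most one stay of a cursor in position $j$. On that stretch, let $e_j$ be the word held during this stay, or $\eps$ if there is no stay.

This valuation is consistent. Condition (C1) holds at $V(1,0)$ because $e_1=\eps$ there, and it holds at all other $V$-walls by the definition of $g_{ij}$. Condition (C2) for $i=3-j$ holds by the choice of $u$. For $i=0$ it reads $e_ju\equiv e_{j'}$. This is an equality of words at every coupler except the last one of a block, where it is the rule itself.

The words of $D_s$ and $D_t$ are $w_s$ and $w_t$. By Lemmas~\ref{lem:clean} and~\ref{lem:inv}, a transformation by jumps implies $w_s\equiv w_t$.

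\subsection{From rewriting to slides}

By Lemma~\ref{lem:moves}, it suffices to connect configurations using (M0)--(M3) and their inverses. Agents of type $(i,j)$ with $i\neq0$ move freely in their regions.

\begin{claim}\label{cl:store}
Two configurations in which all walls outside the stores are off, and which read the same word, are connected.

Similarly, suppose that an agent of type $(0,j)$ stands left of the right store, and that all later walls that are on lie in this store. They describe a walk from $c_j$ to $c_0$. Without changing anything else, we can replace them by any walls of this store that describe a walk from $c_j$ to $c_0$ with the same word.
\end{claim}

\begin{claimproof}
The inverse of (M1) deletes a subwalk $a_i\to c_j\to a_i$, and the inverse of (M2) deletes a subwalk $c_j\to a_i\to c_j$. The arcs reading $\eps$ form a bidirected path, and each letter is read by a single arc. Hence a walk without such subwalks is determined by its ends and its word. We may therefore assume that the two walks are equal and differ only in which walls they use.

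Treat these walls from left to right. Move each one to the first wall of the same kind, in the stores under consideration, that follows its predecessor. To do so, switch on the new wall by (M2) and switch off the old one by the inverse of (M1). Both placements lead to the same result.
\end{claimproof}

It remains to connect configurations reading $w_1\lambda\beta\alpha\mu w_2$ and $w_1\lambda\alpha\beta\mu w_2$. By Claim~\ref{cl:store}, we may assume that the left store holds a walk from $a_1$ to $c_1$ reading $w_1$, and that the right store holds a walk from $c_1$ to $c_0$ reading $\lambda\beta\alpha\mu w_2$. Switch on the wall $V(1,0)$ of the block of this rule, using (M2). This creates an agent of type $(0,1)$, which we call the \emph{register}.

Write $[j,v]$ for a situation in which the register has type $(0,j)$, all later walls that are on lie in the right store, and their walk reads $v$.

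\begin{claim}\label{cl:coupler}
Let the register stand just left of a coupler $C(j,j')$ with word $u$, and let $|uv|\le n$. Then $[j,uv]$ and $[j',v]$ are connected.
\end{claim}

\begin{claimproof}
Put $i=3-j$, so that $u=g_{ij'}$. By Claim~\ref{cl:store}, we may assume that the walk in the right store starts with $c_j\to a_i\to c_{j'}$ and continues with a walk reading $v$. We proceed as follows.
\begin{enumerate}
\item Switch on the wall $V(j,i)$ of the coupler by (M2), and switch off the first wall of the stored walk by the inverse of (M1). The region after the register's region now has type $(i,j')$.
\item Bring the agent of that region to $W(j,j')$ and apply (M3). Its type becomes $(i,j)$.
\item Switch off the wall $V(j,i)$ of the coupler by the inverse of (M2). The register's region now ends at $W(j,j')$.
\item Bring the register to $W(j,j')$ and apply the inverse of (M3), which is allowed since $j\neq0$.
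\end{enumerate}
The register now has type $(0,j')$, and the stored walk reads $v$.
\end{claimproof}

We start from $[1,\lambda\beta\alpha\mu w_2]$ and let the register follow the cursor that starts in position $1$. Wherever this cursor moves, we apply Claim~\ref{cl:coupler}. The register crosses all other couplers by (M0). It also crosses every filter on its way, since the index of that filter is a position that has just been vacated. It reaches the last coupler in the situation $[1,w_2]$, and Claim~\ref{cl:coupler} turns this into $[0,w_2]$.

Now the register follows the other cursor backwards, and reaches the first coupler in the situation $[0,\lambda\alpha\beta\mu w_2]$. Claim~\ref{cl:coupler} turns this into $[1,\lambda\alpha\beta\mu w_2]$. Finally, we switch off $V(1,0)$ by the inverse of (M2).

All walls outside the stores are now off, and the configuration reads $w_1\lambda\alpha\beta\mu w_2$. So every application of a rule can be simulated, in either direction. By Claim~\ref{cl:store}, $w_s\equiv w_t$ implies that $D_s$ and $D_t$ are connected by slides. This completes the proofs of Theorems~\ref{thm:red} and~\ref{thm:main}.\qed

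\end{document}
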